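\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bu}{\bullet}
\newcommand{\sd}{\Sigma_d}
\numberwithin{equation}{subsection}

\begin{document}

\title[Homology of symmetric groups in tensor powers]
{\bf On the homology of the symmetric group with coefficients in tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a vector space in characteristic $p$. Cohen, Hemmer and Nakano
showed that $\bigoplus_d\HH_\bu(\sd,W^{\otimes d})$ is a free graded
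commutative algebra on iterated Dyer--Lashof operations, and that $GL(W)$ acts
on the generators through Frobenius twists. We give a short direct proof for
all primes. Its inputs are the homology of a wreath product and the basic
properties of Steenrod's total power, which is evaluated only on the two
generators of the cohomology of a cyclic group. The homology of loop spaces,
Nakaoka's theorem and the Adem relations are not used. In place of the Adem
relations there is a comparison of lowest degrees in the cohomology of
$\mathbb Z/p\times\mathbb Z/p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $k$ be a field of characteristic $p>0$ and let $W$ be a $k$-vector space.
The actions of $\sd$ and $GL(W)$ on $W^{\otimes d}$ commute, so $GL(W)$ acts on
$$A(W)=\bigoplus_{d\geq0}\HH_\bu(\sd,W^{\otimes d}).$$
Doty, Erdmann and Nakano \cite{DEN} showed that the composition factors of this
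representation determine the cohomology of Young modules. The representation
was then computed for $k=\overline\F_p$ by Cohen, Hemmer and Nakano
\cite[Theorem 8.1.4]{CHN}: it is a tensor product of symmetric and exterior
algebras on Frobenius twists of $W$, with explicit generators.

Their proof identifies $A(W)$, after a shift of degrees, with the homology of an
infinite loop space $Q(X)$, and then quotes the computation of that homology
\cite{KA,DL,CLM}. Touz\'e \cite[Section 4]{Touze} gave a shorter derivation of
the $GL(W)$-structure by means of exponential functors. He quotes instead
Nakaoka's computation of $\HH_\bu(\Sigma_\infty)$ \cite{Nakaoka}, which goes
through symmetric products of spheres and the homology of Eilenberg--Mac\,Lane
spaces. In both proofs most of the difficulty lies in the quoted theorem, which
amounts to the case $\dim W=1$.

\subsection{}
In this paper the whole result, including that case, is proved within the
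cohomology of finite groups. It is stated as Theorem \ref{thm:main}, over any
field of characteristic $p$. Wreath products give operations $\theta_i$ on
$A(W)$ for $i\geq0$, and a Sylow argument shows that their iterates generate.
Two things then have to be shown: the iterates with nondecreasing indices span
all the iterates, and those not ruled out by parity are linearly independent.

The first is usually deduced from the Adem relations, whose derivation at odd
primes is a substantial calculation \cite[Section 4]{May}. We observe that it
is enough to know that $\theta_a\theta_bz$ is a combination of classes
$\theta_{a'}\theta_{b'}z$ with $a'\leq b$. This follows in a few lines, with no
binomial coefficients and no distinction between primes, from the fact that a
symmetric expression in two sets of variables has the same lowest degree in
each (Lemma \ref{lem:swap}). For the second we turn the $\theta_i$ into
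Steenrod operations and read off one coefficient in the cohomology of an
elementary abelian group.

\subsection{}
The closest earlier argument known to us is Lurie's computation of free
$E_\infty$-algebras at the prime $2$ \cite[Lectures 4--7, 12, 21]{Lurie}. We
follow the same plan of an upper bound from Sylow subgroups and a lower bound
from Steenrod operations. That treatment first proves the Adem relations and
develops the free unstable modules and algebras over the resulting algebra of
operations; these steps are not needed here.

The symmetry behind Lemma \ref{lem:swap} is the classical source of the Adem
relations \cite[Chapter VIII]{SE}, and it has been expressed by power series in
\cite{BM,BJ,Wilson}. We have not found in the literature the shortcut of
keeping only its lowest term. The passage from homology classes of symmetric
groups to cohomology operations is due to Steenrod \cite{Steenrod}. Lemma
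\ref{lem:leading} is a form of the triangularity argument for admissible
monomials in the Steenrod algebra \cite{Milnor,SE}, and the reduction to
primitive elements is that of Milnor and Moore \cite{MM}. The use of the
exponential property of $A$ is taken from \cite{Touze}, and the semilinearity
of the operations from \cite{CHN}. Proofs of all these steps are included.

\subsection{Organization}
Section \ref{sec:wreath} lists the textbook facts that are assumed. The
operations are defined in Section \ref{sec:operations}. Spanning is proved in
Section \ref{sec:span} and independence in Section \ref{sec:independence}.
Section \ref{sec:main} contains the main theorem and the resulting description
of the $GL(W)$-module.

\section{Wreath products and the total power}\label{sec:wreath}

\subsection{}
We begin with notation and with the homology of wreath products. Groups are
finite, classes are homogeneous, and $|z|$ is the degree of $z$. Coefficients
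that are not displayed are $\F_p$. Let $C\leq\Sigma_p$ be generated by a
$p$-cycle $\sigma$, and put $N=1+\sigma+\dots+\sigma^{p-1}$. Then
$$\HH^\bu(C)=\Lambda(u)\otimes\F_p[x],\quad |u|=1,\ |x|=2,$$
for $p$ odd, while $\HH^\bu(C)=\F_2[x]$ with $|x|=1$ for $p=2$. Let $\omega_i$
be the monomial of degree $i$, and let $e_i\in\HH_i(C)$ be its dual. In a
second copy of $C$ the generators are written $v,y$ instead of $u,x$.

Let $K$ be a chain complex computing $\HH_\bu(G,M)$, and let $B$ be a free
resolution for a subgroup $\pi\leq\Sigma_n$. The complex
$B\otimes_\pi K^{\otimes n}$ computes the homology of $G\wr\pi$ with
coefficients in $M^{\otimes n}$. Since $K$ is homotopy equivalent to its
homology,
\begin{equation}\label{eq:wreath}
\HH_\bu(G\wr\pi,M^{\otimes n})\cong\HH_\bu(\pi,\HH_\bu(G,M)^{\otimes n}),
\end{equation}
where $\pi$ acts with Koszul signs; see \cite[Lemma 1.1]{May} or
\cite[Chapter 5]{Evens}. For $z\in\HH_q(G,M)$ and $\xi\in\HH_\bu(\pi,\sgn^q)$,
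write $\xi\wr z$ for the class of $\xi\otimes z^{\otimes n}$. This construction
is natural in $\pi$, $G$ and $M$, and regrouping the tensor factors gives
$\xi\wr(\eta\wr z)=\pm(\xi\wr\eta)\wr z$. Note that $\sgn$ is trivial on
$p$-subgroups.

Take $\pi=C$, and let $\{z_\alpha\}$ be a basis of $\HH_\bu(G,M)$. The
$C$-module $\HH_\bu(G,M)^{\otimes p}$ is the direct sum of the trivial modules
spanned by the $z_\alpha^{\otimes p}$ and a free module. Hence:
\begin{itemize}
\item[(W1)] $\HH_\bu(G\wr C,M^{\otimes p})$ is spanned by the classes
$e_i\wr z_\alpha$ and the image of $\HH_\bu(G^p,M^{\otimes p})$.
\end{itemize}

\subsection{}
Next we recall the dual statements, from \cite[Chapters VII and VIII]{SE} and
\cite[Chapters 5 and 6]{Evens}. If $\varepsilon$ is the augmentation of $B$ and
$f\in\HH^q(G)$, the cocycle $\varepsilon\otimes f^{\otimes n}$ defines the
\emph{external power} $P(f)\in\HH^{pq}(G\wr C)$. When $q$ is even or $p=2$, it
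also defines $P_d(f)\in\HH^{dq}(G\wr\sd)$ for each $d$. These classes are
natural in $G$. A \emph{transfer} will mean a class of $G\wr C$ transferred
from $G^p$.
\begin{itemize}
\item[(W2)] Let $\{g_\alpha\}$ be the basis of $\HH^\bu(G)$ dual to a basis
$\{z_\alpha\}$ of $\HH_\bu(G)$. Then $\HH^\bu(G\wr C)$ is spanned by the classes
$\omega_iP(g_\alpha)$ and the transfers. One has
$\langle\omega_iP(g_\alpha),e_j\wr z_\gamma\rangle=\pm\delta_{ij}\delta_{\alpha\gamma}$,
and transfers vanish on every $e_j\wr z_\gamma$.
\item[(W3)] $P(fg)=\pm P(f)P(g)$, and $P(f+g)-P(f)-P(g)$ is a transfer. The
class $P_{pd}(f)$ restricts to $P(P_d(f))$ on $(G\wr\sd)\wr C$.
\end{itemize}

The \emph{total power} of $f$ is the restriction of $P(f)$ to the diagonal
subgroup $C\times G$ of $G\wr C$. Its coefficients define operations $D_i$:
$$\St(f)=\sum_{i\geq0}\omega_i\times D_if.$$
Transfers restrict to zero on $C\times G$, by the double coset formula. So
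$\St$ is additive, and it is multiplicative up to sign. For $G=C$ one has
\begin{equation}\label{eq:St}
\St(y)=y^p-x^{p-1}y,\qquad
\St(v)=c\,x^{(p-1)/2}v+c'\,ux^{(p-3)/2}y\quad(p\text{ odd}),
\end{equation}
with $c,c'\in\F_p^\times$. These formulas say that the zeroth Steenrod power is
the identity, that the top one is the $p$th power, and that $y$ is the
Bockstein of $v$. Multiplying them gives
\begin{equation}\label{eq:lowest}
\St(\omega_b)=c_b\,\omega_{(p-1)b}\times\omega_b
+(\text{terms of degree $>b$ in the second factor}),
\end{equation}
where $c_b\neq0$ and $\omega_{(p-1)b}$ is a power of $x$.

\section{Operations on $\bigoplus_d\HH_\bu(\sd,W^{\otimes d})$}\label{sec:operations}

\subsection{}
In this section we define the generators that appear in the theorem. The
inclusions $\Sigma_a\times\Sigma_b\leq\Sigma_{a+b}$ make $A(W)$ a graded
commutative algebra, functorial in $W$. Its $d$th summand is said to have
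\emph{weight} $d$, and the summand of weight one is $W$. For $z$ of weight
$d\geq1$ and $i\geq0$, let $\theta_iz$ be the image of $e_i\wr z$ under
$\sd\wr C\leq\Sigma_{pd}$. It has weight $pd$ and degree $i+p|z|$, and
$\theta_i$ commutes with the maps induced by linear maps $W\to W'$.

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(a)] Multiplication $A(W)\otimes A(W')\to A(W\oplus W')$ is an
isomorphism of algebras.
\item[(b)] $\theta_0z=z^p$, $\ \theta_i(z+z')=\theta_iz+\theta_iz'$, and
$\theta_i(\lambda z)=\lambda^p\theta_iz$ for $\lambda\in k$.
\item[(c)] If $p$ is odd, then $\theta_iz=0$ unless $i=j(p-1)-\epsilon$ with
$\epsilon\in\{0,1\}$ and $j\equiv|z|\pmod2$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The module $(W\oplus W')^{\otimes d}$ is the direct sum, over $a+b=d$, of
the modules induced from the $\Sigma_a\times\Sigma_b$-modules
$W^{\otimes a}\otimes W'^{\otimes b}$. Apply Shapiro's lemma and the K\"unneth
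formula.

(b) Only additivity needs proof. The element
$(z+z')^{\otimes p}-z^{\otimes p}-z'^{\otimes p}$ has the form $Nm$. The map
$1\mapsto Nm$ from the trivial module factors through $k\to kC$, $1\mapsto N$,
which is zero on $\HH_\bu(C,-)$. Thus
\begin{equation}\label{eq:norm}
e_i\otimes Nm=0\quad\text{in homology, for all }i\geq0.
\end{equation}

(c) Let $r$ generate $\F_p^\times$. Multiplication by $r$ is an odd permutation
of $\F_p$ normalizing $C$. It multiplies $e_{2n-1}$ and $e_{2n}$ by $r^n$, and
it multiplies $z^{\otimes p}$ by $(-1)^{|z|}=r^{|z|(p-1)/2}$. Inner
automorphisms act trivially on homology. So if $i\in\{2n-1,2n\}$ and
$\theta_iz\neq0$, then $n\equiv|z|(p-1)/2\pmod{p-1}$.
\end{proof}

\subsection{}\label{sub:admissible}
For $I=(i_1,\dots,i_t)\in\N^t$, where $0\in\N$, put
$\theta_I=\theta_{i_1}\cdots\theta_{i_t}$; the empty sequence gives the
identity. If $w\in W$, then $\theta_Iw$ has weight $p^t$ and degree
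$$|I|=i_1+pi_2+\dots+p^{t-1}i_t.$$
We order $\N^t$ lexicographically. This is a well-ordering compatible with
addition.

\begin{defin}
If $p=2$, every sequence is \emph{allowed}. If $p$ is odd, $I$ is
\emph{allowed} if for each $s$
$$i_s=j_s(p-1)-\epsilon_s,\qquad\epsilon_s\in\{0,1\},\qquad
j_s\equiv\epsilon_{s+1}+\dots+\epsilon_t\pmod2.$$
An allowed sequence is \emph{admissible} if $i_1\leq\dots\leq i_t$. It is
\emph{positive} if none of its entries is zero.
\end{defin}

By Lemma \ref{lem:basic}(c), $\theta_Iw=0$ unless $I$ is allowed. For $p$ odd,
an allowed sequence is admissible exactly when $j_1\leq\dots\leq j_t$, because
$j_s=j_{s+1}$ forces $\epsilon_{s+1}=0$. It is positive exactly when all
$j_s>0$.

The Dyer--Lashof operation $\overline Q_j$ of \cite{CHN} is, by its definition
and up to a nonzero scalar, $\theta_{j(p-1)}$. For $p$ odd one also needs the
Bockstein $\beta$, taken with respect to the lattice spanned by a basis of $W$.
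Suppose that $z$ is the reduction of an integral chain $\tilde z$ with
$\partial\tilde z=pz'$. For $n>0$, the standard resolution of $C$ gives
$$\partial(e_{2n}\otimes\tilde z^{\otimes p})
=p\bigl(e_{2n-1}\otimes\tilde z^{\otimes p}
+e_{2n}\otimes N(z'\otimes\tilde z^{\otimes(p-1)})\bigr),$$
so $\beta\theta_{2n}z=\pm\theta_{2n-1}z$ by \eqref{eq:norm}. Therefore, for a
basis vector $w$ and a positive allowed sequence $I$, the class $\theta_Iw$ is
up to a nonzero scalar
$$\overline Q_{i_1}\cdots\overline Q_{i_t}(w)\quad(p=2),\qquad
\beta^{\epsilon_1}\overline Q_{j_1}\cdots\beta^{\epsilon_t}\overline Q_{j_t}(w)
\quad(p\text{ odd}).$$
For $p$ odd, ``allowed'' is the condition in \cite{CHN} that this composite be
defined.

\section{A spanning set}\label{sec:span}

\subsection{}
In this section and the next we take $k=W=\F_p$, and write
$A=\bigoplus_d\HH_\bu(\sd)$. Let $\iota\in\HH_0(\Sigma_1)$ be the generator.

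\begin{lem}\label{lem:generate}
The classes $\theta_I\iota$ generate the algebra $A$.
\end{lem}

\begin{proof}
We show by induction on $d\geq1$ that they span $\HH_\bu(\sd)$ modulo products
of classes of smaller weight. The case $d=1$ is clear. A subgroup of index
prime to $p$ maps onto $\HH_\bu(\sd)$ in homology. If $d$ is not a power of
$p$, some $\Sigma_a\times\Sigma_{d-a}$ with $0<a<d$ is such a subgroup, and
every class is a sum of products.

If $d=pn$ is a power of $p$, then $\Sigma_n\wr C$ is such a subgroup. By (W1),
$\HH_\bu(\sd)$ is spanned by products and by classes $\theta_iz$ with $z$ of
weight $n$. Now $\theta_i$ is additive. It also takes a product to a sum of
products, since $(\Sigma_a\times\Sigma_b)\wr C$ lies in a conjugate of
$\Sigma_{pa}\times\Sigma_{pb}$. Apply the inductive hypothesis to $z$.
\end{proof}

\subsection{}
The next lemma takes the place of the Adem relations.

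\begin{lem}\label{lem:swap}
For $z\in\HH_q(\sd)$, the class $\theta_a\theta_bz$ is a linear combination of
classes $\theta_{a'}\theta_{b'}z$ with $a'\leq b$.
\end{lem}

\begin{proof}
Let $f$ be a linear form on the homology group containing $\theta_a\theta_bz$,
extended by zero to the other degrees, and put
$f_{mn}=f(\theta_m\theta_nz)$. Assuming that $f_{ab}\neq0$, we must find
$f_{a'b'}\neq0$ with $a'\leq b$.

Evaluating $f$ on the image of $\xi\wr z$ in $\HH_\bu(\Sigma_{p^2d})$ defines a
linear form in $\xi$, that is, a class $g\in\HH^\bu(\Sigma_{p^2},\sgn^q)$. Its
value on the image of $e_m\wr e_n\in\HH_\bu(C\wr C)$ is $\pm f_{mn}$. By (W2),
$g$ restricts on $C\wr C$ to $\sum\pm f_{mn}\,\omega_mP(\omega_n)$ plus a
transfer. Its restriction to $C\times C$ is therefore
$$\phi=\sum_{m,n}\pm f_{mn}\,(\omega_m\times1)\St(\omega_n).$$
The group $C\times C$ acts on $\F_p\times\F_p$ by translations, and the
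permutation $(r,s)\mapsto(s,r)$ in $\Sigma_{p^2}$ exchanges its two factors.
Hence $\phi$ is invariant up to sign under this exchange.

Let $n$ be least such that some $f_{mn}\neq0$. Then $n\leq b$, and $m$ is
determined by the degree of $f$. By \eqref{eq:lowest}, $\phi$ contains a
monomial of degree $n$ in the second factor. By symmetry, it contains a
monomial of degree $n$ in the first factor. But every monomial of
$(\omega_{a'}\times1)\St(\omega_{b'})$ has degree at least $a'$ in the first
factor. So $f_{a'b'}\neq0$ for some $a'\leq n\leq b$.
\end{proof}

\begin{prop}\label{prop:span}
Every $\theta_I\iota$ is a linear combination of classes $\theta_J\iota$ with
$J$ admissible.
\end{prop}

\begin{proof}
If $I$ is not allowed, the class is zero. If $i_s>i_{s+1}$ for some $s$, Lemma
\ref{lem:swap} and the additivity of $\theta_{i_1}\cdots\theta_{i_{s-1}}$
express it in terms of smaller sequences of the same length. The result follows
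by induction on the lexicographic order.
\end{proof}

\section{Linear independence}\label{sec:independence}

\subsection{}
We now compare the $\theta_i$ with the operations $D_i$. Let $\Gamma$ be a
group and let $f\in\HH^q(\Gamma)$, where $q$ is even or $p=2$. Let $f_d$ be the
restriction of $P_d(f)$ to the diagonal subgroup $\sd\times\Gamma$ of
$\Gamma\wr\sd$. The slant product with $f_d$ is a linear map
$\Phi:\HH_\bu(\sd)\to\HH^\bu(\Gamma)$. It is characterized by
$$f_d=\sum_\alpha g_\alpha\times\Phi(z_\alpha)$$
for any dual bases $\{z_\alpha\}$ of $\HH_\bu(\sd)$ and $\{g_\alpha\}$ of
$\HH^\bu(\sd)$. Put $D_I=D_{i_1}\cdots D_{i_t}$.

\begin{lem}\label{lem:compare}
$\Phi(\theta_I\iota)=\pm D_If$ for every sequence $I$.
\end{lem}

\begin{proof}
Since $\Phi(\iota)=f$, and any nonzero class belongs to a basis, it suffices to
prove that $\Phi(\theta_iz_\alpha)=\pm D_i\Phi(z_\alpha)$. Consider the
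inclusions
$$(\sd\wr C)\times\Gamma\ \leq\ (\sd\times\Gamma)\wr C\ \leq\
(\Gamma\wr\sd)\wr C\ \leq\ \Gamma\wr\Sigma_{pd}.$$
By (W3) and naturality, $f_{pd}$ and $P(f_d)$ have the same restriction to the
first group. Expanding $P(f_d)$ by (W3), we find that this restriction is
$$\sum_{\alpha,i}\pm\,\omega_iP(g_\alpha)\times D_i\Phi(z_\alpha)$$
plus a class transferred from $\sd^{\,p}\times\Gamma$. Take the slant product
with $e_i\wr z_\alpha$ and use (W2).
\end{proof}

\subsection{}
It remains to find, for each admissible sequence, a class $f$ that separates it
from all smaller sequences.

\begin{lem}\label{lem:leading}
Let $I\in\N^t$ be admissible. There is a cohomology class $f$ of some group
$C^r$, of even degree if $p$ is odd, such that $D_If$ is not in the span of the
$D_Kf$ with $K\in\N^t$ and $K<I$.
\end{lem}

\begin{proof}
First take one copy of $C$, and put $\delta=(p-1)|y|$. By \eqref{eq:St}, the
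only nonzero values of the $D_i$ on $v,y,y^p,y^{p^2},\dots$ are, up to nonzero
scalars,
$$D_0\,y^{p^n}=y^{p^{n+1}},\qquad D_{p^n\delta}\,y^{p^n}=y^{p^n},\qquad
D_{p-2}\,v=y,\qquad D_{p-1}\,v=v.$$
In each row of the following table, $1\leq s\leq t$, and $L$ is the least
sequence in $\N^t$ for which $D_Lh$ involves the monomial $m$. The last two
rows occur only for $p$ odd.
$$\begin{array}{|c|c|c|l|}
\hline
\text{type}&h&m&L\\ \hline
a_s&y&y^{p^{s-1}}&(0^{s-1},\delta,\dots,\delta)\\
b_s&v&y^{p^{s-1}}&(0^{s-1},p-2,p-1,\dots,p-1)\\
e&v&v&(p-1,\dots,p-1)\\ \hline
\end{array}$$
Indeed, each $L$ shown does produce $m$. Any sequence that produces $m$ in type
$a_s$ has $s-1$ zeros, and its other entries are at least $\delta$. In type
$b_s$ it has $s-1$ zeros and one entry $p-2$, and its other entries are at
least $p-1$. In type $e$ there is only one such sequence.

Next we write $I$ as a sum $L_1+\dots+L_r$ of sequences from the table. For
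$p=2$, put $i_0=0$ and take $i_s-i_{s-1}$ copies of type $a_s$ for each $s$.
For $p$ odd, put $j_0=0$ and $n_s=j_s-j_{s-1}-\epsilon_s$. Then $n_1\geq0$
because $i_1\geq0$. For $s\geq2$ the integer $n_s$ is even and at least $-1$,
hence nonnegative. Take $n_1$ copies of type $e$, $n_s/2$ copies of type $a_s$
for $s\geq2$, and $\epsilon_s$ copies of type $b_s$ for $s\geq1$. The $s$th
entry of the sum is $j_s(p-1)-\epsilon_s=i_s$, and at most one summand has an
odd $s$th entry.

Let $h_\nu$ and $m_\nu$ be the table entries belonging to $L_\nu$, and put
$f=h_1\times\dots\times h_r$ (with $f=1$ if $r=0$). For $p$ odd, its degree is
$\sum_s(n_s+\epsilon_s)=j_t$, which is even. The multiplicativity of $\St$
gives
$$D_Kf=\sum\pm\,D_{K_1}h_1\times\dots\times D_{K_r}h_r.$$
Here the sum is over the decompositions $K=K_1+\dots+K_r$ in which, if $p$ is
odd, at most one summand is odd in each position. A term can involve
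$m_1\times\dots\times m_r$ only if $K_\nu\geq L_\nu$ for all $\nu$. So this
monomial does not occur in $D_Kf$ for $K<I$. For $K=I$ it occurs in exactly one
term, the one with $K_\nu=L_\nu$ for all $\nu$.
\end{proof}

\begin{prop}\label{prop:independent}
The classes $\theta_I\iota$ with $I$ admissible are linearly independent.
\end{prop}

\begin{proof}
Sequences of different lengths give different weights, so we may fix the
length. Given a nontrivial relation, let $I$ be the largest sequence occurring
in it, and choose $f$ by Lemma \ref{lem:leading}. Applying $\Phi$ and Lemma
\ref{lem:compare} expresses $D_If$ in terms of the $D_Kf$ with $K<I$, a
contradiction.
\end{proof}

\section{The algebra $A(W)$ as a $GL(W)$-module}\label{sec:main}

\subsection{}
We can now prove \cite[Theorem 8.1.4]{CHN}. Let $\mathcal I$ be the set of
positive admissible sequences, including the empty one.

\begin{thm}\label{thm:main}
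Let $k$ be a field of characteristic $p>0$, and let $W$ be a $k$-vector space,
placed in degree zero, with basis $\{w_\gamma\}$. Then
$\bigoplus_{d\geq0}\HH_\bu(\sd,W^{\otimes d})$ is the free graded commutative
algebra on the classes $\theta_Iw_\gamma$ with $I\in\mathcal I$. More
explicitly, the following hold.
\begin{itemize}
\item[(a)] If $p=2$, it is the polynomial algebra on the classes
$$\overline Q_{i_1}\cdots\overline Q_{i_t}(w_\gamma),\qquad
t\geq0,\quad0<i_1\leq\dots\leq i_t,$$
of weight $2^t$ and degree $i_1+2i_2+\dots+2^{t-1}i_t$.
\item[(b)] If $p$ is odd, consider the classes
$$\beta^{\epsilon_1}\overline Q_{j_1}\cdots\beta^{\epsilon_t}\overline Q_{j_t}(w_\gamma),
\qquad t\geq0,\quad0<j_1\leq\dots\leq j_t,\quad\epsilon_s\in\{0,1\},$$
for which the composite is defined. They have weight $p^t$ and degree
$\sum_sp^{s-1}(j_s(p-1)-\epsilon_s)$. The algebra is the tensor product of the
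polynomial algebra on those of even degree and the exterior algebra on those of
odd degree.
\item[(c)] The group $GL(W)$ acts by algebra automorphisms. If
$gw_\gamma=\sum_\eta g_{\eta\gamma}w_\eta$ and $I$ has length $t$, then
$$g\cdot\theta_Iw_\gamma=\sum_\eta g_{\eta\gamma}^{\,p^t}\,\theta_Iw_\eta.$$
\end{itemize}
\end{thm}

\begin{proof}
Part (c) follows from naturality and Lemma \ref{lem:basic}(b). Parts (a) and
(b) restate the first assertion in the notation of \S\ref{sub:admissible}. By
Lemma \ref{lem:basic}(a), and a direct limit if the basis is infinite, it
suffices to prove that assertion for $W=k$. By extension of scalars we may
assume that $k=\F_p$.

Let $F$ be the free graded commutative algebra (polynomial if $p=2$) on symbols
$X_I$, $I\in\mathcal I$, with the degree and weight of $\theta_I\iota$. Define
$\psi:F\to A$ by $\psi(X_I)=\theta_I\iota$. The admissible sequences are
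exactly the $(0^n,I)$ with $I\in\mathcal I$ and $n\geq0$, where $n=0$ if $X_I$
is an exterior generator. By Lemma \ref{lem:basic}(b),
\begin{equation}\label{eq:powers}
\psi(X_I^{p^n})=\theta_{(0^n,I)}\iota.
\end{equation}
So $\psi$ is surjective, by Lemma \ref{lem:generate} and Proposition
\ref{prop:span}.

The diagonal $\F_p\to\F_p\oplus\F_p$ and Lemma \ref{lem:basic}(a) give an
algebra map $\Delta:A\to A\otimes A$. Each $\theta_I\iota$ is primitive, since
$\theta_I$ is natural and additive. Thus $\psi$ commutes with $\Delta$ when $F$
is given the coproduct in which every $X_I$ is primitive.

Suppose that $\psi$ is not injective, and let $R\neq0$ be an element of least
weight in its kernel. Then $\Delta R-R\otimes1-1\otimes R$ is killed by
$\psi\otimes\psi$, and it involves only factors of smaller weight. Hence it is
zero, and $R$ is primitive. The coproduct of $F$ preserves the degree in each
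variable, so every monomial of $R$ is primitive. A monomial involving two
different variables is not primitive, and a nonzero power $X_I^a$ is primitive
only if $a$ is a power of $p$. So $R$ is a linear combination of the elements
$X_I^{p^n}$. By \eqref{eq:powers} and Proposition \ref{prop:independent}, their
images are linearly independent. Thus $R=0$, a contradiction.
\end{proof}

\subsection{}
Let $W^{(t)}$ be the $t$th Frobenius twist of $W$, and let $t(I)$ be the length
of $I$. By Lemma \ref{lem:basic}(b), $\theta_I$ is a natural linear map
$W^{(t(I))}\to A(W)$. The theorem therefore takes the following form, which
does not refer to a basis.

\begin{cor}\label{cor:GL}
There is an isomorphism of algebras, natural in $W$ and in particular
$GL(W)$-equivariant,
$$\bigoplus_{d\geq0}\HH_\bu(\sd,W^{\otimes d})\ \cong\
\bigotimes_{I\in\mathcal I^+}S\bigl(W^{(t(I))}\bigr)\otimes
\bigotimes_{I\in\mathcal I^-}\Lambda\bigl(W^{(t(I))}\bigr).$$
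Here $\mathcal I^-$ is empty if $p=2$ and consists of the $I\in\mathcal I$ with
$|I|$ odd if $p$ is odd, and $\mathcal I^+$ is its complement in $\mathcal I$.
The generators of the factor indexed by $I$ have degree $|I|$ and weight
$p^{t(I)}$.
\end{cor}

\begin{rem}
Suppose that $k$ is algebraically closed and that $d\leq\dim W<\infty$. By
\cite[Proposition 2.6B]{DEN}, the dimension of $\HH^i(\sd,Y^\lambda)$ for a
Young module $Y^\lambda$ is the multiplicity of the simple $GL(W)$-module
$L(\lambda)$ in the part of degree $i$ and weight $d$ of Corollary
\ref{cor:GL}. The applications to Young modules in \cite{CHN} use the main
theorem only in this form, so they too are independent of the homology of
$Q(X)$.
\end{rem}

\end{document}
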